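# Wormholes between vacua with different numbers of large dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In general relativity with a massless phantom scalar field, we prove that two flat toroidal compactifications are connected by a smooth static wormhole if and only if each has at least three large spatial dimensions. The total dimension and the shapes and sizes of the tori are arbitrary. In 6D this gives a wormhole from a 4D universe with a small extra 2-torus to 6D Minkowski space, and a wormhole in which large and compact directions exchange their roles. The solutions are obtained by gluing a localized neck between the two vacua. A related family has an arbitrarily wide throat and uniformly small curvature.

## 1. Introduction

A theory with extra dimensions usually has many vacua, which differ in the number and choice of compact directions. It is natural to ask whether two of them can be asymptotic regions of a single static space-time. Rubin [1] proposed such a configuration in 6D curvature-nonlinear gravity: an approximate solution in which two 2-spheres exchange the roles of the large and the small subspace.

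Bronnikov and Skvortsova [2] studied the question in 6D general relativity (GR) with a scalar field, for warped products of three 2D spaces. They found that Rubin's exchange is impossible in this class, and gave two phantom wormholes starting from a 4D universe with a small extra torus. The first ends in another 4D universe with a larger torus. The second has a discontinuous potential and ends in a locally anti-de Sitter region. Black-universe analogs were added in [3], where the exchange of subspaces is listed as a subject for further study; see also the review [4] and the related models [5, 6]. More recently, nonspherical static phantom wormholes were found in 5D [7], with 5D Minkowski asymptotics at both ends.

In the ansatz of [2–4], all cross-sections of a wormhole have the same topology. A large surface surrounding the mouth is $S^2\times T^2$ in our universe but $S^4$ in 6D Minkowski space, so the ansatz cannot connect these two vacua. We remove this restriction by localizing the wormhole in the extra dimensions. The theory is that of [2] with zero potential, taken in any dimension, and the outcome is a complete answer for toroidal vacua: *two of them are connected by a static wormhole precisely when each has at least three large spatial dimensions.*

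The neck is the Ellis–Bronnikov wormhole [8, 9] in its higher-dimensional form [10], whose spatial geometry is that of the Giddings–Strominger instanton [11]. The picture resembles that of small black holes on a circle [12]. We borrow gluing methods developed for initial data [13] and Einstein metrics [14], and the variational Lyapunov–Schmidt reduction [15]. As in [2], the phantom field is an assumption.

Section 2 gives the field equations, and Section 3 excludes ends with fewer than three large dimensions. Section 4 analyzes static perturbations of the neck, and Section 5 constructs the wormholes. Section 6 contains examples, and Section 7 is a conclusion.

## 2. Equations in $d+1$ dimensions

Let $d\ge3$, $n=d-1$ and $m=d-2$. In signature $(-,+,\dots,+)$ the action is
$$
S=\int\sqrt{|g_{d+1}|}\,\big(R+g^{AB}\partial_A\phi\,\partial_B\phi\big)\,d^{d+1}x .
$$
For $d=5$ this is the massless phantom model of [2], up to conventions. For a static field $\phi$ and a metric $-N^2dt^2+g$, the equations are
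$$
\Delta N=0,\qquad \operatorname{div}(N\,d\phi)=0,\qquad \mathrm{Ric}=N^{-1}\nabla^2N-d\phi\otimes d\phi . \tag{1}
$$
We mostly take $N=1$, so that
$$
E:=\mathrm{Ric}+d\phi\otimes d\phi=0,\qquad \Delta\phi=0. \tag{2}
$$

Identifying vectors with 1-forms, put
$$
BT=\operatorname{div}T-\tfrac12d\operatorname{tr}T,\qquad \mathcal SY=\tfrac12\mathcal L_Yg,\qquad PY=\nabla^i\nabla_iY+\mathrm{Ric}(Y),
$$
where $\mathcal L_Y$ is the Lie derivative. For any $g$ and $\phi$ we have
$$
BE=(\Delta\phi)\,d\phi,\qquad 2B\mathcal SY=PY,\qquad \delta\mathrm{Ric}=\tfrac12\Delta_Lh+\mathcal S(Bh), \tag{3}
$$
where $h=\delta g$ and $\Delta_L$ is the Lichnerowicz Laplacian. On a solution of (2), $PY=0$ implies $\frac12\Delta|Y|^2=|\nabla Y|^2+(Y\phi)^2\ge0$. The maximum principle then gives (compare [16])

**(MP)** *A solution of $PY=0$ that tends to zero at infinity vanishes identically.*

The Ellis solution of (2) is
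$$
g_E=r^2(d\eta^2+\gamma),\qquad r^m=2\cosh m\eta,\qquad \phi_E=\sqrt{n/m}\,\arctan\sinh m\eta, \tag{4}
$$
where $\gamma$ is the metric of the unit sphere $S^n$. With a prime denoting $d/d\eta$,
$$
H:=r'/r=\tanh m\eta,\qquad H'=m(1-H^2),\qquad \phi_E'^2=nH'.
$$
The flux of $\nabla\phi_E$ through each sphere is $Q=2\sqrt{nm}\,|S^n|$. On the two sides we use Cartesian coordinates $x_\pm=e^{\pm\eta}\theta$, $\theta\in S^n$. With $\rho=|x_\pm|$,
$$
g_E=(1+\rho^{-2m})^{2/m}dx_\pm^2,\qquad \phi_E=\pm\sqrt{n/m}\,\big(\pi/2-2\arctan\rho^{-m}\big).
$$

## 3. Possible asymptotic behavior of the metric

A toroidal vacuum has the spatial section $\mathbb R^d/\Lambda=\mathbb R^k\times T^{d-k}$, where $\Lambda$ is a discrete subgroup of rank $d-k$. The case $k=d$ is Minkowski space. An *end of type $k$* is a neighborhood of infinity in this space (a half-cylinder if $k=1$), on which $g$ tends to the flat metric, $\phi$ to a constant, and $N$ to a positive constant.

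A *static wormhole* is a smooth solution of (1) with $N>0$ on a connected manifold made of a compact core and two such ends, of types $k_-$ and $k_+$. We exclude the trivial case of a cylinder with constant $N$ and $\phi$.

Suppose that $k_+\le2$. Logarithmic cutoffs on the $+$ end give functions $\zeta_j\to1$ that vanish far out on that end and satisfy $\int|\nabla\zeta_j|^2\to0$. Both $u=N$ and $u=\phi$ are bounded and obey $\operatorname{div}(b\,du)=0$, with $b=1$ or $b=N$. Let $u_-$ be the limit of $u$ at the other end, and take $s>u_-$. Testing the equation with the compactly supported function $\zeta_j^2(u-s)_+$ gives
$$
\int b\,\zeta_j^2\,|\nabla(u-s)_+|^2\le4\sup\,(u-s)_+^2\int b\,|\nabla\zeta_j|^2\to0 .
$$
Thus $(u-s)_+$ is constant, hence zero. The same argument applies to $-u$, so $u\equiv u_-$.

Now (1) gives $\mathrm{Ric}=0$. By the Cheeger–Gromoll theorem [17], a complete manifold with $\mathrm{Ric}\ge0$ and two ends is the product of a line and a closed manifold. This is the excluded case. We conclude that *a static wormhole requires $k_-\ge3$ and $k_+\ge3$.*

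## 4. Static perturbations of the neck

To insert the neck (4) between two vacua, we must know its decaying static perturbations. We will show that none remain once its size, its position and the relative rotation of its two sides are fixed.

### 4.1 The linear problem

Fix a smooth nondecreasing function $\sigma(\eta)$, equal to 0 for $\eta\le-1$ and to 1 for $\eta\ge1$. For $\Omega\in so(d)$, let $X_\Omega$ be the corresponding rotational Killing field, and put
$$
Z_\Omega=\mathcal S(\sigma X_\Omega).
$$
This tensor is the symmetrized product of $d\sigma$ and $X_\Omega$. It is traceless and supported in $|\eta|\le1$.

For any function $f(\eta)$,
$$
P(fX_\Omega)=r^{-2}\big[f''+(n+1)Hf'\big]X_\Omega. \tag{5}
$$
Choose $f'\propto r^{-d}$ with $f(-\infty)=0$ and $f(+\infty)=1$, and put $Y_\Omega=fX_\Omega$. By (MP), $Y_\Omega$ is the only solution of $PY=0$ for which $Y-\sigma X_\Omega\to0$ at both ends. Moreover,
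$$
\int\langle\mathcal SY_\Omega,Z_\Omega\rangle\,dV=\frac12\int\langle df,d\sigma\rangle\,|X_\Omega|^2\,dV>0\qquad(\Omega\ne0). \tag{6}
$$

Let $\Gamma\subset O(d)$ be a closed subgroup containing $-1$, and let $\mathfrak g$ be the space of $\Gamma$-invariant elements of $so(d)$. Consider a $\Gamma$-invariant perturbation
$$
\delta g=h,\qquad \delta\phi=\psi+c\sigma,\qquad |h|+|\psi|=O(r^{-1/2}),
$$
with $c\in\mathbb R$. Suppose that, for some $\Omega\in\mathfrak g$,
$$
\begin{gathered}
\delta E=\mathcal S(Bh)+Z_\Omega,\qquad \delta(\Delta\phi)=0,\\
\delta\!\int\langle d\phi,d\sigma\rangle\,dV=0,\qquad \int\langle h,Z_{\Omega'}\rangle\,dV=0\quad\text{for all }\Omega'\in\mathfrak g .
\end{gathered} \tag{7}
$$
The third condition says that the flux is unchanged. By (3) the system is elliptic, so each derivative of $h$ or $\psi$ gains a factor $r^{-1}$.

Applying $B$ to the first equation gives $P(Bh+\sigma X_\Omega)=0$. Therefore
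$$
Bh+\sigma X_\Omega=Y_\Omega,\qquad \delta E=\mathcal SY_\Omega . \tag{8}
$$

Write $h=r^2\kappa$ and expand in scalar, vector and tensor harmonics on $S^n$, as in cosmological perturbation theory [18]. Different harmonics decouple. For a metric $\ell^2d\eta^2+q$ with unit normal $\nu$ and extrinsic curvature $K=q'/2\ell$, we use
$$
\begin{aligned}
\mathrm{Ric}(\nu,\partial_a)&=\nabla^bK_{ab}-\partial_a\operatorname{tr}K,\\
R^a{}_b&=\mathrm{Ric}(q)^a{}_b-\ell^{-1}\big[\nabla^a\nabla_b\ell+(K^a{}_b)'\big]-(\operatorname{tr}K)K^a{}_b ,
\end{aligned} \tag{9}
$$
where $\nabla$ refers to $q$. The first formula also holds with a shift vector, whose Lie derivative of $q$ is then subtracted from $q'$. Below, $D_a$ is the covariant derivative of $\gamma$.

### 4.2 Vector and tensor modes

**V1.** Let $\kappa_{\eta a}=S(\eta)y_a$, where $y$ is a Killing field of $S^n$. This perturbation equals $\mathcal L_{Fy}g_E$ with $F'=S$ and leaves $\phi$ unchanged, so it does not contribute to $\delta E$. But $\mathcal SY_\Omega$ lies entirely in this sector. Hence (8) gives $\Omega=0$, and therefore $Bh=0$ and $\delta E=0$ in every sector.

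In the present sector, $Bh=0$ and (5) give $S\propto r^{-d}$. This part of $h$ is thus $\mathcal SY_{\Omega'}$ for some $\Omega'\in\mathfrak g$. It vanishes by (6) and the last condition in (7).

**V2.** Let $y_a$ be a divergence-free harmonic that is not a Killing field. Remove $\kappa_{ab}$ by a gauge vector $X$ proportional to $y^a$, with $|X|=O(r^{1/2})$. There remains $\kappa_{\eta a}=S(\eta)y_a$, and the first formula in (9) gives $S\,D^bD_{(a}y_{b)}=0$. Multiplying by $y^a$ and integrating over $S^n$, we get $S=0$. The mode is pure gauge.

**T.** Let $\kappa_{ab}=T(\eta)y_{ab}$, with $y_{ab}$ transverse and traceless and $-D^2y_{ab}=\lambda y_{ab}$, $\lambda\ge0$. The second formula in (9) gives
$$
T''+mHT'=(\lambda+2)T .
$$
Thus $T$ has no positive maximum and no negative minimum. It decays at both ends, so $T=0$.

### 4.3 Scalar modes

**S0.** For $l=0$, use the proper length $s$, $ds=r\,d\eta$. A radial gauge vector of size $O(r^{1/2})$ removes $h_{ss}$. For spherical metrics of fixed flux, the Gauss constraint and the scalar equation read
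$$
r_s^2=1-4r^{-2m},\qquad r^n\phi_s=2\sqrt{nm}.
$$
The first linearizes to $r_s\,(\delta r)_s=r_{ss}\,\delta r$. Hence $\delta r$ is a constant multiple of $r_s$ on each side of the throat. The two constants agree, since $\delta r$ is smooth and $r_{ss}>0$ there.

A translation in $s$ now removes $\delta r$, and the second equation makes the remaining $\delta\phi$ constant. These gauge changes do not affect the limits of $\delta\phi$, which are $0$ and $c$. So $c=0$ and the mode is pure gauge.

**S1.** The modes with $l=1$ are odd under $-1\in\Gamma$ and are absent.

**S2.** For $l\ge2$ put $\lambda=l(l+m)$. A gauge vector $X=\alpha\,\partial_\eta+D^ab\,\partial_a$ changes the traceless part of $\kappa_{ab}$ by the traceless part of $2D_aD_bb$, and changes $\kappa_{\eta a}$ by $D_a(\alpha+b')$. Both components can therefore be removed without integration, with $|X|=O(r^{1/2})$. This leaves
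$$
g=r^2\big[(1+2\Phi)\,d\eta^2+(1-2\Psi)\gamma\big],\qquad \Phi,\Psi,\psi=O(r^{-1/2}).
$$
By (9), the traceless angular, mixed and angular trace equations give, in turn,
$$
\Phi=(m-1)\Psi,\qquad m(\Psi'+H\Phi)=-\phi_E'\psi,\qquad \Psi''+3mH\Psi'+(2m^2-\lambda)\Psi=0. \tag{10}
$$
The first two imply $(r^{m-1}\Psi)'=O(r^{-3/2})$, so $r^{m-1}\Psi$ is bounded. Thus $U=r^{2m}\Psi$ is $O(r^{m+1})$. The third equation becomes
$$
U''-mHU'=\lambda U. \tag{11}
$$
In the variable $e^{-|\eta|}$, each end is a regular singular point of (11), with solutions behaving as $r^{l+m}$ and $r^{-l}$. The first behavior is excluded because $l\ge2$. So $U$ decays at both ends, and the maximum principle gives $U=0$. By (10), $\Phi=\Psi=\psi=0$, and the mode is pure gauge.

### 4.4 Gauge modes

Every remaining mode has the form $(\mathcal L_Xg_E,X\phi_E)$, where $|X|=O(r^{1/2})$ with the corresponding derivative bounds, and $X$ is invariant under $-1$. The condition $Bh=0$ becomes $PX=0$.

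On each end this gives $\Delta_0X^i=O(\rho^{-2m-3/2})$ for the Cartesian components, where $\Delta_0$ is the flat Laplacian. After subtraction of a decaying Newtonian potential, $X^i$ is harmonic and sublinear, so it tends to a constant. This constant is zero because $X^i(-x)=-X^i(x)$. By (MP), $X=0$. We have proved:

**Lemma.** *The only $\Gamma$-invariant solution of (7) with the stated decay is $h=0$, $\psi=0$, $c=0$, $\Omega=0$.*

## 5. Construction of the wormholes

### 5.1 An approximate solution

Take any $\Lambda_\pm$ with $k_\pm\ge3$, and choose the length unit so that their nonzero vectors are longer than 5. Let $\Gamma\ni-1$ preserve both groups; the choice $\Gamma=\{\pm1\}$ is always available. Let $G$ be the identity component of the centralizer of $\Gamma$ in $O(d)$. It is compact, with Lie algebra $\mathfrak g$.

We keep the neck of unit size and enlarge the tori. For large $L$ and $\Theta\in G$, put
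$$
\mathbb F_-=\mathbb R^d/L\Lambda_-,\qquad \mathbb F_+=\mathbb R^d/L\Theta\Lambda_+ .
$$
On each space, $\rho$ is the distance from the origin and $z\in\mathbb R^{k_\pm}$ is the noncompact coordinate. Remove the balls $\rho<1$ and join the remainders using $x_\pm=e^{\pm\eta}\theta$. The result is the connected sum $\mathbb M_\Theta=\mathbb F_-\#\mathbb F_+$. Extend $\sigma$ to it by constants and $Z_\Omega$ by zero.

Let $\chi=\chi(\rho/L)$ be a smooth cutoff, equal to 1 for $\rho\le L$ and to 0 for $\rho\ge2L$. Define
$$
\bar g=(1+\chi\rho^{-2m})^{2/m}dx_\pm^2,\qquad \bar\phi=\pm\sqrt{n/m}\,\big(\pi/2-2\chi\arctan\rho^{-m}\big). \tag{12}
$$
These fields solve (2) except on $L\le\rho\le2L$, where the error is $O(L^{-m-2})$.

We use the weight
$$
w=\rho^{-1/2}(1+\rho/L)^{1/2-\beta_\pm}\le1,\qquad \beta_\pm=k_\pm-\tfrac94 ,
$$
chosen so that $(k_\pm-2)/2<\beta_\pm<k_\pm-2$. Let $\mathcal B_x$ be the coordinate ball of radius $\rho(x)/4$ about $x$ in the covering space $\mathbb R^d$, with lengths measured in units of $\rho(x)$. For Cartesian components of tensors, put
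$$
\|u\|=\sup_x w^{-1}\|u\|_{C^{2,1/2}(\mathcal B_x)},\qquad \|f\|_*=\sup_x\rho^2w^{-1}\|f\|_{C^{0,1/2}(\mathcal B_x)} .
$$
Finite-dimensional components contribute their absolute values to these norms. All fields are $\Gamma$-invariant. Throughout this section, $C$ is independent of $L$ and $\Theta$, and operators without a subscript refer to $\bar g$.

### 5.2 Gauge-fixed equations

Put $g=\bar g+h$, $\phi=\bar\phi+\psi+c\sigma$ and $\xi=Bh$. Consider the gauge-fixed action
$$
I=\int\Big\{\big(R_g+|d\phi|_g^2\big)\,dV_g-\Big[\tfrac12|\xi|^2+\operatorname{div}(\operatorname{div}h-d\operatorname{tr}h)\Big]dV\Big\}-2Qc .
$$
The divergence cancels the linear part of $R_g\,dV_g$ on the flat ends, so the integrand there is $O(\rho^{-2\beta_\pm-2})$. Since $2\beta_\pm>k_\pm-2$, the functional $I$ is finite and smooth for small $\|h\|$, and the boundary terms in its variation vanish.

Let a tilde denote trace reversal, $\widetilde T=T-\frac12g\operatorname{tr}T$, in the metric of the accompanying scalar product. Define an algebraic linear map $A_h$ on symmetric tensors by
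$$
\langle\widetilde{A_hT},T_1\rangle_g\,dV_g=\langle\widetilde T,T_1\rangle\,dV\qquad\text{for all }T_1 .
$$
It depends smoothly on $h$, and $A_0$ is the identity. We first solve, for $v=(h,\psi,c,\Omega)$ with $\Omega\in\mathfrak g$, the system
$$
\begin{gathered}
E(g,\phi)=A_h(\mathcal S\xi+Z_\Omega),\qquad \Delta_g\phi=0,\\
\int\langle d\phi,d\sigma\rangle_g\,dV_g=Q,\qquad \int\langle h,Z_{\Omega'}\rangle\,dV=0\quad\text{for all }\Omega'\in\mathfrak g .
\end{gathered} \tag{13}
$$
The first three equations are the Euler–Lagrange equations of $I$, with $\Omega$ a Lagrange multiplier for the last one. Indeed, at a solution,
$$
\delta I=-\int\langle Z_\Omega,\delta h\rangle\,dV. \tag{14}
$$
Write (13) as $\mathcal F(v)=0$, and let $\mathcal A$ be the derivative of $\mathcal F$ at $v=0$. On $\rho\le L$, the equation $\mathcal Av=0$ is exactly (7).

### 5.3 Solution for each orientation

We claim that for large $L$,
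$$
\|v\|\le C\|\mathcal Av\|_*,\qquad \|Y\|\le C\|PY\|_* \tag{15}
$$
for all $v$ and all vector fields $Y$ of finite norm.

On $\mathbb F_\pm\setminus\{0\}$, consider the barrier
$$
W=\chi\rho^{-1/2}+K_0L^{-1/2}\big(1+|z|^2/L^2\big)^{-\beta_\pm/2}.
$$
We have $-\Delta_0\rho^{-1/2}=\frac12(m-\frac12)\rho^{-5/2}$ for $\rho\le2L$, and in $\mathbb R^k$,
$$
-\Delta_0(1+|z|^2)^{-\beta/2}=\beta\,(1+|z|^2)^{-\beta/2-2}\big[k+(k-2-\beta)|z|^2\big]>0 .
$$
For a large fixed $K_0$, the second term of $W$ dominates the cutoff errors. Hence $W$ is comparable to $w$, and $-\Delta_0W\ge C^{-1}\rho^{-2}w$.

Let $u=(h,\psi)$. For $\rho\ge3$, the differential components of $\mathcal Av$ are constant multiples of $\Delta_0u$, up to terms bounded by $C\rho^{-m-2}w\|u\|$. Apply the maximum principle with the barrier $W$ to each Cartesian component on $\rho\ge\rho_0\ge3$. This gives
$$
\sup_{\rho\ge\rho_0}\frac{|u|}{w}\le C\Big(\sup_{\rho=\rho_0}\frac{|u|}{w}+\|\mathcal Av\|_*+\rho_0^{-m}\|u\|\Big),
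$$
with $C$ independent of $\rho_0$. The interior Schauder estimates [19] on the balls $\mathcal B_x$ give
$$
\|u\|\le C\big(\sup|u|/w+|c|+|\Omega|+\|\mathcal Av\|_*\big).
$$
Fixing $\rho_0$ large and absorbing the term $\rho_0^{-m}\|u\|$, we obtain
$$
\|v\|\le C\Big(\sup_{\rho\le\rho_0}|u|+|c|+|\Omega|+\|\mathcal Av\|_*\Big). \tag{16}
$$

If the first bound in (15) failed, there would be a sequence with $L\to\infty$, $\|v\|=1$ and $\|\mathcal Av\|_*\to0$. A subsequence would converge locally in $C^2$ on the Ellis space to a solution of (7) with $u=O(r^{-1/2})$. This limit is nonzero by (16), which contradicts the Lemma. The second bound follows in the same way, with (MP) in place of the Lemma.

To see that $\mathcal A$ is onto, fix $L$. Take a smooth positive function $W_0$ equal to $W$ outside a compact set. For a sufficiently large invariant function $b\ge0$ of compact support, $(-\Delta+b)W_0$ is at least a positive multiple of $\rho^{-2}w$. By Kato's inequality, Dirichlet solutions of $(-\nabla^i\nabla_i+b)u=f$ on an exhaustion are bounded by a multiple of $\|f\|_*W_0$. Passing to the limit and using the maximum principle for uniqueness, we see that this operator is an isomorphism of the weighted spaces.

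Up to constant factors, $\mathcal A$ differs from it by compactly supported terms of order at most one, and by equally many additional unknowns and conditions. So $\mathcal A$ is Fredholm of index zero, and (15) makes it uniformly invertible.

By (12), $\|\mathcal F(0)\|_*\le CL^{1/2-m}$, which tends to zero. Each term in the differential equations contains two derivatives in total, and $w\le1$. Hence the remainder $\mathcal R(v)=\mathcal F(v)-\mathcal F(0)-\mathcal Av$ satisfies
$$
\|\mathcal R(v_1)-\mathcal R(v_2)\|_*\le C\big(\|v_1\|+\|v_2\|\big)\|v_1-v_2\|
$$
on a fixed small ball. The map $v\mapsto-\mathcal A^{-1}\big(\mathcal F(0)+\mathcal R(v)\big)$ is therefore a contraction on a ball of radius independent of $L$. For every $\Theta$ it has a unique fixed point there, with
$$
\|v(\Theta)\|\le CL^{1/2-m}. \tag{17}
$$
The system is quasilinear, with principal part close to the Laplacian. By elliptic regularity the solution is smooth, and $\partial^ju=O(\rho^{-j}w)$ for every $j$.

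### 5.4 Choice of the orientation

It remains to remove $\xi$ and $\Omega$ from (13). The first identity in (3), applied to $g$, gives $B_gA_h(\mathcal S\xi+Z_\Omega)=0$. Consequently,
$$
\|P\xi+2BZ_\Omega\|_*\le C\|v\|\big(\|\xi\|+|\Omega|\big). \tag{18}
$$
The norm $\|\xi\|$ is finite by the regularity just noted. For large $L$, (15), (17) and (18) yield
$$
\|\xi\|\le C|\Omega|. \tag{19}
$$
It is thus enough to find an orientation for which $\Omega=0$. Physically, this means that the neck transmits no torque.

Let $J(\Theta)$ be the value of $I$ at $v(\Theta)$. To differentiate $J$ along $\Theta_\tau=e^{\tau\Omega'}\Theta$, identify $\mathbb M_\Theta$ with $\mathbb M_{\Theta_\tau}$ by the map
$$
(\eta,\theta)\mapsto(\eta,e^{\tau\sigma(\eta)\Omega'}\theta).
$$
It extends as the identity on the $-$ side and as a rigid rotation on the $+$ side. The pulled-back data depend smoothly on $\tau$ and change only in $|\eta|\le1$. The functions $\bar\phi$ and $\sigma$ do not change, while $\partial_\tau\bar g=2Z_{\Omega'}$ at $\tau=0$. The implicit function theorem and uniqueness of the fixed point show that $v$, and hence $J$, is smooth in $\Theta$.

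The derivative of $J$ has three contributions.

1. The change of $v$ contributes $-\int\langle Z_\Omega,\partial_\tau h\rangle dV$, by (14). Differentiating the last condition in (13) shows that this is $O(\|v\||\Omega||\Omega'|)$.
2. At fixed $v$, the change of $\bar g$ in the gauge term is supported in $|\eta|\le1$. It is bounded by $C|\Omega'|\|v\|\|\xi\|$, which is of the same order by (19). The change of the divergence term integrates to zero.
3. At fixed $v$, the Einstein–scalar term contributes $-2\int\langle\widetilde E,Z_{\Omega'}\rangle_g\,dV_g$. We evaluate this using (13) and $\operatorname{tr}Z_{\Omega'}=0$.

Altogether,
$$
\frac{dJ}{d\tau}\Big|_{\tau=0}=-2\int\langle\mathcal S\xi+Z_\Omega,Z_{\Omega'}\rangle\,dV+O\big(\|v\||\Omega||\Omega'|\big). \tag{20}
$$

Choose $\Theta$ to maximize $J$ on the compact group $G$. Suppose that $\Omega\ne0$ for a sequence $L\to\infty$. By (19), along a subsequence $\Omega/|\Omega|\to\Omega_0\ne0$ and $\xi/|\Omega|\to\xi_0$ locally on the Ellis space, with $\xi_0=O(r^{-1/2})$. By (18), $P(\xi_0+\sigma X_{\Omega_0})=0$, so $\xi_0+\sigma X_{\Omega_0}=Y_{\Omega_0}$.

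The left-hand side of (20) vanishes at the maximum. Put $\Omega'=\Omega/|\Omega|$, divide by $|\Omega|$ and pass to the limit. This gives
$$
\int\langle\mathcal SY_{\Omega_0},Z_{\Omega_0}\rangle\,dV=0,
$$
contrary to (6). Hence $\Omega=0$ for all large $L$. Then $\xi=0$ by (19), and $(g,\phi)$ solves (2) exactly.

### 5.5 Behavior at infinity

On each end, (2) and $Bh=0$ give $\Delta_0u=O(\rho^{-2\beta_\pm-2})$, with the corresponding derivative bounds. Repeated use of the Poincaré inequality on the torus bounds the difference between $u$ and its torus average by derivatives of any order. This difference therefore decays faster than every power of $|z|$.

The average satisfies a Poisson equation in $\mathbb R^{k_\pm}$ with a source $O(|z|^{-k_\pm-1/2})$. Its Newtonian representation gives
$$
(g-dx_\pm^2,\ \phi-\phi_\pm)=u_\pm\,|z|^{2-k_\pm}+O\big(|z|^{3/2-k_\pm}\big), \tag{21}
$$
where $u_\pm$ and $\phi_\pm$ are constants. The expansion can be differentiated.

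Finally, rescale all lengths by $\varepsilon=1/L$, which preserves (2). Together with Section 3, this proves the main result.

**Theorem.** *Let $d\ge3$, and let $\Lambda_\pm\subset\mathbb R^d$ be discrete subgroups of ranks $d-k_\pm$. A static wormhole connecting the vacua $\mathbb R^d/\Lambda_-$ and $\mathbb R^d/\Lambda_+$ exists if and only if $k_-\ge3$ and $k_+\ge3$.*

*In that case, let $\Gamma\subset O(d)$ be any closed group that contains $-1$ and preserves both $\Lambda_\pm$. For every sufficiently small $\varepsilon>0$ there are a rotation $\Theta\in G$ and a smooth $\Gamma$-invariant solution of (2) on*
$$
(\mathbb R^d/\Lambda_-)\,\#\,(\mathbb R^d/\Theta\Lambda_+)
$$
*with scalar flux $Q\varepsilon^m$ and the asymptotic behavior (21).*

The metric $g$ is complete. Hence the space-time $-dt^2+g$ is geodesically complete and globally hyperbolic. It has no horizons and is traversable in both directions.

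## 6. Examples

Let $d=5$, and let the $-$ end be our universe, $\mathbb R^{1,3}\times T^2$, with any flat torus. The possible far ends are listed in the table.

| $k_+$ | Far vacuum | Distant cross-section | Wormhole |
|---|---|---|---|
| 5 | $\mathbb R^{1,5}$ | $S^4$ | exists |
| 4 | $\mathbb R^{1,4}\times S^1$ | $S^3\times S^1$ | exists |
| 3 | $\mathbb R^{1,3}\times T^2$, any torus | $S^2\times T^2$ | exists |
| 1, 2 | $\mathbb R^{1,k_+}\times T^{5-k_+}$ | contains no $S^2$ factor | impossible |

### 6.1 Example 1: a wormhole to 6D Minkowski space

Take $\Lambda_+=\{0\}$ and $\Gamma=O(3)\times\{\pm1\}$, where the second factor acts on the torus. The solution is spherically symmetric in our three large dimensions and localized in the other two. By (21), the scalar field approaches its limit as $1/|z|$ on our side and as $1/|x|^3$ on the far side. Both coefficients are nonzero, since the flux is nonzero. On the far side all five spatial dimensions are infinite, and the geometry tends to Minkowski space.

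### 6.2 Example 2: exchange of large and compact dimensions

Let $\Lambda_-$ be a rectangular lattice along the axes $x^4,x^5$, and $\Lambda_+$ a rectangular lattice along $x^1,x^2$. Let $\Gamma$ be generated by the five coordinate reflections. Then $G$ is trivial, so $\Theta=1$.

The large directions are $(x^1,x^2,x^3)$ at one end and $(x^3,x^4,x^5)$ at the other. They are labeled invariantly by the reflections, which act on the whole solution. The four compact periods can be prescribed independently.

This is a toroidal version of Rubin's exchange [1], realized by an exact solution of GR. It is consistent with the negative result of [2], because the metric lies outside the ansatz used there.

### 6.3 Example 3: a macroscopic throat

The necks above are smaller than the torus, but this restriction can be removed. Fix a solution from the Theorem with $k_-=3$, in any dimension, and let $\mathcal V$ be the volume of our torus. Put $p=\phi-\phi_-$. By the maximum principle, $p>0$ and $\phi_+>\phi_-$. At our end, (21) and flux conservation give
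$$
p=q/|z|+O(|z|^{-3/2}),\qquad 4\pi\mathcal Vq=Q\varepsilon^m .
$$

For $a>0$, apply the Buchdahl-type transformation [20]
$$
ds^2=-e^{-2ap}dt^2+e^{2ap/m}g,\qquad \phi_a=\sqrt{1+a^2n/m}\;p. \tag{22}
$$
Since $p$ is harmonic, the time component of the Ricci tensor vanishes, and its spatial part is $\mathrm{Ric}(g)-(n/m)a^2\,dp\otimes dp$. So (22) is again an exact solution. It is a wormhole of the same topology, because $p$ is bounded. Our torus keeps its asymptotic size, the far vacuum is rescaled, and the mouth acquires the Keplerian mass $\mu=aq$.

The function $p$ is bounded away from zero outside our end. Thus (21) gives, on the whole manifold,
$$
|\nabla p|\le Cp^2,\qquad |\nabla^2p|+|\mathrm{Riem}(g)|\le Cp^3,
$$
and $|\nabla p|=(p^2/q)(1+o(1))$ as $p\to0$. Here $C$ depends on the chosen solution but not on $a$.

Every compact hypersurface $\Sigma$ separating the ends carries the flux $4\pi\mathcal Vq$. Its area in (22) therefore satisfies, as $a\to\infty$,
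$$
|\Sigma|\ge\frac{4\pi\mathcal Vq}{\sup\big(|\nabla p|\,e^{-nap/m}\big)}=4\pi\mathcal V\Big(\frac{e\,n\,\mu}{2m}\Big)^2(1+o(1)).
$$
The surface $|z|=n\mu/2m$ attains this bound asymptotically. Defining the effective throat radius by $\inf|\Sigma|=4\pi\mathcal Vr_{\rm th}^2$, we obtain
$$
r_{\rm th}=\frac{e\,n}{2m}\,\mu\,(1+o(1)).
$$
In 6D the leading term is $2e\mu/3$. For $d=3$ it is $e\mu$, the known throat radius of the exponential metric [21].

For $a\ge1$, the curvature of (22) in the static orthonormal frame is bounded everywhere by
$$
Ce^{-2ap/m}\big(ap^3+a^2p^4\big)\le C'/\mu^2 .
$$
The acceleration of a static observer is $a\,e^{-ap/m}|\nabla p|\le C'/\mu$.

Thus *a 4D universe with an arbitrarily small extra torus can be connected to 6D Minkowski space by a wormhole with an arbitrarily wide throat and arbitrarily small curvature in the static frame.* The price is a finite but exponentially large redshift, $e^{a(\phi_+-\phi_-)}$, between the ends, and an exponentially long funnel behind the throat.

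## 7. Concluding remarks

We have determined which toroidal vacua of GR with a massless phantom scalar can be joined by a static wormhole. The only condition is that each has at least three large spatial dimensions. Compared with [2, 3], the number of infinite dimensions can now change between two flat ends, and the far end can be higher-dimensional Minkowski space. Large and compact directions can also be exchanged. The solutions are smooth and need no potential.

The solutions are given by a convergent iteration rather than in closed form. We have not studied their stability. The Ellis neck is unstable in higher dimensions [10], and we expect these wormholes to be unstable as well.

Curved internal spaces are not covered. Rubin's spheres are not Minkowski compactifications of this theory [2]. For Ricci-flat internal spaces, such as Calabi–Yau manifolds, one would also have to balance the position of the neck and control the moduli at infinity. This remains a subject for further work.
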